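\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert^2}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\one}{\mathbf{1}}

\title{Gordian distance one for special alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to mutation, the pairs of special alternating knots which are related by a single crossing change. Either a suitable crossing appears in every alternating diagram of one of the knots, or their Tait graphs consist of the same four pieces, joined once in series and once in parallel. We also find all the alternating knots at Gordian distance one from the torus knot $T_{2,n}$, and here there is no ambiguity from mutation. The proofs combine Donaldson's theorem with a changemaker condition for surgeries between two branched double covers, neither of which need be $S^3$.
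\end{abstract}

\maketitle

\section{Introduction}

Any two knots in $S^3$ are connected by a sequence of crossing changes. The length of a shortest such sequence is their \emph{Gordian distance} $d_G(K,K')$. It is hard to compute because the crossings may be changed in any diagram, and the tables for small knots contain many undecided entries \cite{Moon,FKS}. For alternating knots one might hope that the alternating diagrams are enough, at least at distance one.

\begin{ques}\label{ques:main}
Which pairs of alternating knots have Gordian distance one?
\end{ques}

For pairs of two-bridge knots the answer was found by Torisu \cite{Torisu} and by Darcy and Sumners \cite{DS}, using the Cyclic Surgery Theorem. When one of the knots is trivial it was found by McCoy \cite{McCoy,McCoyThesis}: an alternating knot with unknotting number one has an unknotting crossing in each of its alternating diagrams. More recently, McCoy and Park \cite{MP} showed that if the unknotting number of a special alternating knot equals the signature bound, then it is realized in every alternating diagram. Lee \cite{Lee} has shown that a non-nugatory crossing change never takes an alternating knot to itself or to a mutant.

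We answer Question~\ref{ques:main}, up to mutation, for all pairs of special alternating knots. We answer it exactly when one knot is a torus knot and the other is an arbitrary alternating knot.

\subsection{Special alternating knots}
A connected plane graph $G$ is the Tait graph of an alternating link $L(G)$. An alternating knot is \emph{special} if it has an alternating diagram with a bipartite Tait graph. Equivalently, one of the chessboard surfaces is a Seifert surface. Two links are \emph{mutants} if they are related by a possibly empty sequence of Conway mutations.

Not every crossing change between alternating knots can be seen in an alternating diagram. To describe the exceptions, define a \emph{network} to be a connected plane graph with two distinct vertices, its terminals, on the outer face.

\begin{defn}
Take networks $S_1,S_2$ and single edges $e_0,e_1$. Let $G_{\rm ser}$ be the graph obtained by joining $e_0,S_1,e_1,S_2$ end to end in a cycle, and let $G_{\rm par}$ be obtained by joining all four in parallel. Two knots form a \emph{series-parallel pair} if, for some $S_1$ and $S_2$, one is a mutant of $L(G_{\rm ser})$ and the other is a mutant of $L(G_{\rm par})$.
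\end{defn}

\begin{example}
If $S_1$ is an edge and $S_2$ is a path of length two, then we get the knots $5_1$ and $5_2$. These have Gordian distance one, but neither is obtained by changing a crossing in the minimal diagram of the other.
\end{example}

Let $\Sigma(K)$ denote the oriented double branched cover of $K$, and let $\sigma(K)$ denote its signature.

\begin{thm}\label{thm:special}
For special alternating knots $K$ and $K'$ which are not mutants, the following are equivalent:
\begin{enumerate}[(i)]
\item some mutant of $K$ and some mutant of $K'$ have Gordian distance one;
\item $\Sigma(K)$ and $\Sigma(K')$ are Dehn fillings of a common manifold along slopes at distance two, and $|\sigma(K)-\sigma(K')|\le2$;
\item either every alternating diagram of one of the two knots contains a crossing whose change gives a mutant of the other, or $K$ and $K'$ form a series-parallel pair.
\end{enumerate}
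\end{thm}

\subsection{Torus knots}
A two-bridge knot has no mutants other than itself \cite{HR}, so for the alternating torus knots we get a sharper statement. We use the convention for pretzel knots in which $P(a,b)=T_{2,a+b}$.

\begin{thm}\label{thm:torus}
Let $n\ge3$ be odd. For any alternating knot $K\neq T_{2,n}$, the following are equivalent:
\begin{enumerate}[(i)]
\item $d_G(K,T_{2,n})=1$;
\item either every alternating diagram of $K$ contains a crossing whose change gives $T_{2,n}$, or $K=P(a,n-a,-1,-1)$ for some $1\le a\le n-1$.
\end{enumerate}
\end{thm}

For $n=3$ the only pretzel knot listed is the unknot. Thus a non-trivial alternating knot is one crossing change from the trefoil if and only if this can be seen in each of its alternating diagrams.

Both theorems follow from a more general statement.

\begin{thm}\label{thm:technical}
Let $K$ and $K'$ be alternating knots which are not mutants. Suppose that one of the following holds:
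\begin{enumerate}[(a)]
\item both knots are special;
\item one knot is special, and its signature is strictly larger in absolute value than that of the other;
\item one knot is a torus knot or the figure-eight knot.
\end{enumerate}
Then conditions (i), (ii) and (iii) of Theorem~\ref{thm:special} are equivalent.
\end{thm}

\begin{rem}
We do not know whether Theorem~\ref{thm:technical} holds for arbitrary pairs of alternating knots. The hypotheses (a)--(c) are used only in Lemma~\ref{lem:standard}. We also do not know whether mutation can be removed from Theorem~\ref{thm:special}, since our methods see a knot only through its double branched cover and its signature.
\end{rem}

\subsection{The changemaker condition}
Greene \cite{Greene3,GreeneLRP} combined Donaldson's theorem with $d$-invariants to obstruct surgeries on knots in $S^3$. His changemaker condition says that a certain linear functional takes the vertices of a cube onto an interval of integers. McCoy \cite{McCoy} used this to locate an unknotting crossing from one coordinate of the lattice embedding, and then simplified the resulting almost-alternating diagram by induction. We follow this outline with $S^3$ replaced by a second branched cover. The cube is then replaced by a family of polytopes in a graph lattice, one for each orientation of a Tait graph.

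Section~\ref{sec:lattices} contains background material. In Section~\ref{sec:d} we use work of Rasmussen and Rasmussen \cite{RR} to obtain inequalities for the $d$-invariants of L-space fillings. Section~\ref{sec:almost} gives a criterion for an almost-alternating diagram to represent an alternating link up to mutation. Section~\ref{sec:surgery} establishes the changemaker condition and analyses it, and Section~\ref{sec:main} contains the proofs of the main results.

\section{Lattices and diagrams}\label{sec:lattices}

\subsection{Graph lattices}
Let $\Lambda$ be a positive-definite integer lattice, and let $\Char(\Lambda)\subseteq\Lambda^*$ be its set of characteristic covectors. For $c\in\Char(\Lambda)$ define an integer-valued function on $\Lambda$ by
\[
E_c(x)=\tfrac12\bigl(\norm{x}+c(x)\bigr)=\tfrac18\bigl(\norm{c+2x}-\norm{c}\bigr).
\]
Note that $E_c(x+y)=E_c(x)+E_c(y)+x\cdot y$.

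Let $G$ be a finite connected graph, possibly with loops and multiple edges. The \emph{graph lattice} $\Lambda(G)$ is the group of integer-valued functions on the vertices, modulo constants. We regard an oriented edge $f$ as the functional $f(x)=x(\text{head})-x(\text{tail})$, and the norm is $\norm{x}=\sum_f f(x)^2$. We write $\one_v$ for the indicator function of a vertex $v$. Each cut-edge contributes an orthogonal summand $\Z$, and these account for all vectors of norm one. A graph is \emph{reduced} if it has no loops or cut-edges.

An orientation $O$ of $G$ gives the characteristic covector $c=-\sum_f f$, for which
\begin{equation}\label{eq:energy}
E_c(x)=\tfrac12\sum_f f(x)\bigl(f(x)-1\bigr)\ge0.
\end{equation}
The set on which this function attains its minimum is
\[
Z(O)=\{x\in\Lambda(G)\mid f(x)\in\{0,1\}\text{ for all }f\}.
\]

For reduced $G$, an embedding $\Lambda(G)\subseteq\Z^N$ is \emph{standard} if the coordinates which do not vanish on $\Lambda(G)$ are, up to sign, precisely the edges of $G$. If $G$ is a plane graph with dual $G^*$, then the orthogonal complement of a standard embedding is the sum of the lattice of flows on $G$ and a diagonal lattice. Hence it is isometric to $\Lambda(G^*)\oplus\Z^j$ for some $j$.

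\subsection{The Goeritz form}
A connected plane graph $G$ with signed edges determines a link diagram, and we write $L(G)$ for the link. Changing the sign of an edge changes the corresponding crossing. Edges are positive unless we say otherwise. Loops and cut-edges give nugatory crossings. A Whitney twist of $G$ is a mutation of the diagram, so 2-isomorphic signed plane graphs give mutant links.

Suppose now that all edges are positive. Then $L(G^*)$ is the mirror image of $L(G)$. Let $X_G$ be the double cover of $B^4$ branched along the pushed-in chessboard surface whose complementary regions are the vertices of $G$. It is built from $B^4$ by attaching 2-handles and has boundary $\Sigma(L(G))$. We choose the sign convention so that its intersection form is $\Lambda(G)$ \cite{GL}.

\begin{thm}[Ozsv\'ath--Szab\'o \cite{OS}]\label{thm:sharp}
The manifold $Y=\Sigma(L(G))$ is an L-space. Under the identification $\mathrm{Spin}^c(Y)=\Char(\Lambda(G))/2\Lambda(G)$ we have
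\[
4d(Y,\mathfrak t)=\min_{c\in\mathfrak t}\norm{c}-\rk\Lambda(G).
\]
\end{thm}

\begin{thm}[Greene \cite{GreeneMut}]\label{thm:greene}
If $G$ and $G'$ are connected plane graphs and $\Lambda(G)\oplus\Z^i\cong\Lambda(G')\oplus\Z^j$, then $L(G)$ and $L(G')$ are mutants. Reduced alternating diagrams of mutant links have 2-isomorphic positive Tait graphs.
\end{thm}

If $K=L(G)$ is a knot, then $\Lambda(G)$ has odd determinant. The characteristic covectors which lie in $\Lambda(G)$ itself then form a single class modulo $2\Lambda(G)$, corresponding to the spin structure. We call them \emph{characteristic elements}. Manolescu and Owens \cite{MO} showed that the $d$-invariant of the spin structure is $-\sigma(K)/4$, so
\begin{equation}\label{eq:signature}
\min\{\norm{\omega}\mid\omega\text{ a characteristic element}\}=\rk\Lambda(G)-\sigma(K).
\end{equation}

\subsection{Tangles}
A signed plane graph $S$ with two terminals on its outer face determines a two-string tangle. We write $S+T$ for the union of two such graphs in parallel, $\pm1$ for a single edge, and $-1/S$ for the tangle $S$ rotated by a quarter turn. Adding a positive edge in series gives $1/(1+1/S)$.

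These operations act on tangles through the mapping class group of the four-punctured sphere. The kernel of the map from this group to $PSL_2(\Z)$ consists of the rotations used in mutation. Therefore the identity
\begin{equation}\label{eq:tangle}
1-\frac{1}{1+S}=\frac{1}{1+1/S}
\end{equation}
holds up to mutation for every tangle $S$.

\begin{lem}\label{lem:serpar}
There is a crossing change from $L(G_{\rm ser})$ to a mutant of $L(G_{\rm par})$.
\end{lem}

\begin{proof}
The graph $G_{\rm ser}$ is $T_1+T_2$, where $T_i=1/(1+1/S_i)$. Use a Reidemeister~II move to insert a positive and a negative edge between the terminals, and change the sign of the positive one. Up to mutation the result is the closure of $(T_1-1)+(T_2-1)$, and $T_i-1=-1/(1+S_i)$ by \eqref{eq:tangle}. The closure of a sum is formed by gluing the two tangles along their boundaries, so up to mutation it is unchanged when both are given a quarter turn. This gives the closure of $(1+S_1)+(1+S_2)$, which is $L(G_{\rm par})$.
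\end{proof}

\section{Dehn fillings and $d$-invariants}\label{sec:d}

In this section $M$ is a compact, connected, oriented 3-manifold with torus boundary and at least two L-space fillings. Fix a homomorphism $\phi\colon H_1(\partial M)\to\Z$ such that $|\phi(\nu)|=|H_1(M(\nu))|$ whenever the filling $M(\nu)$ is a rational homology sphere. We represent the slopes of these fillings by classes with $\phi>0$. The slopes \emph{between} two such classes are those of their positive combinations. The choice of $\phi$ also orders $H_1(M)/{\rm Tors}\cong\Z$. We use the same symbol for a class in $H_1(\partial M)$ and for its image in $H_1(M)$.

\begin{thm}[{Rasmussen--Rasmussen \cite[Propositions 1.3, 1.4 and Theorem 1.6]{RR}}]\label{thm:RR}
The Turaev torsion of $M$ has the form $\tau(M)=\sum_{h\in A}[h]$, where $A\subseteq H_1(M)$ is bounded below and contains all sufficiently large elements. Call $\nu\in H_1(\partial M)$ \emph{bad} if $\phi(\nu)>0$ and $A+\nu\not\subseteq A$. If there are no bad classes, then every slope with $\phi>0$ is an L-space slope. Otherwise the L-space slopes form a closed interval, whose endpoints are consecutive among the slopes of bad classes.
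\end{thm}

In particular, a class whose slope lies strictly between two L-space slopes is not bad.

Let $\beta,\gamma$ be a basis of $H_1(\partial M)$ with $\phi(\beta),\phi(\gamma)>0$. Attaching a 2-handle along the core of the filling torus gives a definite cobordism from $M(\beta)$ to $M(\gamma)$. Its sign is determined by the intersection number $\beta\cdot\gamma$. We say that $(\beta,\gamma)$ is \emph{admissible} for a plane graph $G$ if $M(\beta)=\Sigma(L(G))$ and this cobordism is positive-definite.

Given an admissible pair, let $\Lhat$ be the intersection lattice of the union of $X_G$ and the cobordism. The coefficient of the new handle is a surjection $k\colon\Lhat\to\Z$ with kernel $\Lambda=\Lambda(G)$. For $c\in\Char(\Lhat)$ and $j\in\Z$, put
\[
g_c(j)=\min_{k(x)=j}E_c(x),\qquad D_c(j)=g_c(j+1)-2g_c(j)+g_c(j-1).
\]

\begin{prop}\label{prop:convex}
Let $(\beta,\gamma)$ be admissible, and let $\nu=a\gamma-b\beta$ with $a\ge1$, $b\ge0$ and $\phi(\nu)>0$. Consider the condition
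\begin{equation}\tag{$C_{a,b}$}
\text{for every $c$, any $a$ consecutive terms of $D_c$ sum to at least $b$.}
\end{equation}
\begin{enumerate}[(1)]
\item The condition $(C_{a,b})$ depends only on $\Lambda$, on the class $\pm\kappa\in\Lambda^*/\Lambda$ of the core of $M(\beta)$, and on the ratio $\phi(\gamma)/\phi(\beta)$.
\item If $\nu$ is not bad, then $(C_{a,b})$ holds.
\item If $(C_{a,b})$ holds and $\beta$ is not bad, then $\nu$ is not bad.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y=M(\beta)$ and choose $y\in\Lhat$ with $k(y)=1$. The projection of $y$ to $\Lambda^*$ represents $\kappa$. The component of $y$ orthogonal to $\Lambda$ has norm $\det\Lhat/\det\Lambda=\phi(\gamma)/\phi(\beta)$. We compute $g_c(j)$ by minimizing $\norm{c+2jy+2x}$ over $x\in\Lambda$. If $\mathfrak t$ is the class of $c|_\Lambda$ and $d_j=d(Y,\mathfrak t+j\kappa)$, then Theorem~\ref{thm:sharp} gives
\begin{equation}\label{eq:Dd}
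D_c(j)=\tfrac12(d_{j+1}-2d_j+d_{j-1})+\frac{\phi(\gamma)}{\phi(\beta)}.
\end{equation}
Every $\mathfrak t$ arises from some $c$, so this proves (1).

For $\eta\in H_1(\partial M)$ and a coset $s\in H_1(M)/\langle\beta\rangle=H_1(Y)$, let $n_\eta(s)$ be the sum over $s$ of the coefficients of the finite sum $(1-[\eta])\tau(M)$. We have $n_\beta(s)=1$ and $n_{\eta+\eta'}(s)=n_\eta(s)+n_{\eta'}(s-\eta)$. Hence
\begin{equation}\label{eq:n}
n_\nu(s)=\sum_{i=0}^{a-1}n_\gamma(s-i\gamma)-b.
\end{equation}

The class $\gamma$ maps to $\pm\kappa$ in $H_1(Y)$. By the gluing formula for torsion \cite[Chapter VII]{Turaev}, the element $(1-[\gamma])^2\tau(Y)$ and the image of $(1-[\gamma])\tau(M)$ agree, up to a sign and a translation, at every non-trivial character of $H_1(Y)$. The coefficients of the first have mean zero, and those of the second have mean $\phi(\gamma)/\phi(\beta)$. Since $Y$ is an L-space, $\frac12d(Y,\cdot)$ and $\tau(Y,\cdot)$ differ by a constant \cite{Rustamov}. Thus, for a suitable affine identification of $\mathrm{Spin}^c(Y)$ with $H_1(Y)$,
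\[
\tfrac12(d_{j+1}-2d_j+d_{j-1})=\pm\Bigl(n_\gamma(s+j\gamma)-\frac{\phi(\gamma)}{\phi(\beta)}\Bigr).
\]
In the sign-refined gluing formula the sign depends only on orientation data, and these are fixed by admissibility. We may therefore compute it when $M$ is a solid torus and $\phi(\beta)=3$. In that case a minus sign would make the right-hand side of \eqref{eq:Dd} non-integral. So the sign is positive, and $D_c(j)=n_\gamma(s+j\gamma)$.

By \eqref{eq:n}, the condition $(C_{a,b})$ says that $n_\nu(s)\ge0$ for all $s$. If $A+\nu\subseteq A$, then $(1-[\nu])\tau(M)$ has non-negative coefficients, which proves (2). If $A+\beta\subseteq A$, then both $A$ and $A+\nu$ meet each coset $s$ in a half-line. The inequality $n_\nu(s)\ge0$ says that the first half-line contains the second, which proves (3).
\end{proof}

\section{Almost-alternating diagrams}\label{sec:almost}

Let $H$ be a connected plane graph, and let $u\ne v$ be vertices on a common face. Let $H^+$ and $H^-$ be obtained by adding a positive, respectively negative, edge $e$ from $v$ to $u$. The diagram of $L(H^-)$ is almost-alternating, and its Goeritz form is
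\[
q(x)=\sum_{f\in H}f(x)^2-e(x)^2 .
\]
The purpose of this section is to prove the following.

\begin{thm}\label{thm:almost}
Suppose that $q$ is isometric to a graph lattice and that $\Sigma(L(H^-))$ is an L-space. Then $L(H^-)$ is a mutant of $L(G'')$ for some connected plane graph $G''$ with $\Lambda(G'')\cong q$.
\end{thm}

When $q$ is diagonal this is closely related to Tsukamoto's theorem on almost-alternating diagrams of the unknot \cite{Tsukamoto}, and to its proof in \cite{McCoy}.

\begin{rem}
The L-space hypothesis is needed. If $H$ is a path from $u$ to $v$ whose three edges have multiplicities $2$, $3$ and $7$, then $q\cong\Z^3$, but $L(H^-)$ is the $(-2,3,7)$-pretzel knot up to reflection.
\end{rem}

Let $M_e$ be the double branched cover of the complement of a small ball around the crossing $e$. There is a basis $\gamma_e,\mu_e$ of $H_1(\partial M_e)$ such that the fillings along $\gamma_e$, $\mu_e$ and $\gamma_e\pm\mu_e$ are the covers of $L(H)$, $L(H^+/e)$ and $L(H^\pm)$. On each of these classes $\phi$ is the determinant of the corresponding Goeritz form.

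The chessboard surface for $H$ is obtained from the one for $H^+/e$ by adding a band. So $(\mu_e,\gamma_e)$ is admissible for $H^+/e$, with $\Lhat=\Lambda(H)$ and $k=e$. As $(\gamma_e+\mu_e)\cdot\gamma_e=\mu_e\cdot\gamma_e$, the pair $(\gamma_e+\mu_e,\gamma_e)$ is admissible for $H^+$. For this pair the core is the lift of the crossing arc, and it represents $\pm e\in\Lambda(H^+)^*/\Lambda(H^+)$.

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:almost}, and we delete any loops in $H$.

\begin{lem}\label{lem:ineq}
If $y\in\Lambda(H)$ and $\ell=|e(y)|\ge1$, then
\[
\sum_{f\in H}|f(y)|\bigl(|f(y)|-1\bigr)\ge(\ell-1)(\ell-2).
\]
In particular, $u$ and $v$ are at distance at most two in $H$.
\end{lem}

\begin{proof}
Both $\mu_e$ and $\gamma_e-\mu_e$ are L-space slopes, and $\phi(\gamma_e-\mu_e)=\det q>0$. For each $n\ge0$ the class $(n+1)\gamma_e-n\mu_e$ lies strictly between them. By Proposition~\ref{prop:convex}, the pair $(\mu_e,\gamma_e)$ satisfies $(C_{n+1,n})$.

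Assume that $e(y)=\ell$. Orient $H$ so that every $f(y)\ge0$, and take $c$ as in \eqref{eq:energy}. Then $g_c(0)=0$ and $g_c(1)\ge0$. So for $j\ge1$,
\[
g_c(j+1)-g_c(j)\ge D_c(1)+\dots+D_c(j)\ge j-1.
\]
Summing gives $2E_c(y)\ge2g_c(\ell)\ge(\ell-1)(\ell-2)$, as required. For the last statement, take $y$ to be the distance from $v$, for which the left-hand side vanishes.
\end{proof}

\subsection{Two moves}
Suppose that $u$ and $v$ are not adjacent in $H$. By Lemma~\ref{lem:ineq} they have a common neighbour $z$. Choose an edge $f_u$ from $z$ to $u$ and an edge $f_v$ from $z$ to $v$, and put $H^\circ=H\setminus\{f_u,f_v\}$.

\begin{defn}
We are in \emph{Situation A} at $v$ if $v$ has a neighbour $b$ in $H^\circ$ which lies on every path in $H^\circ$ from $v$ to $\{u,z\}$. We allow $b=z$. Situation A at $u$ is defined symmetrically. We are in \emph{Situation B} if $u$ and $v$ have two common neighbours $z_1,z_2$ such that every path in $H$ from $u$ to $v$ meets $\{z_1,z_2\}$.
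\end{defn}

The move in the next lemma includes the untongue move of \cite{Tsukamoto}. In the formulae below we write $u$ for $x(u)$, and similarly for other vertices.

\begin{lem}\label{lem:moveA}
In Situation A, the link $L(H^-)$ is a mutant of $L(H_1^-)$, where $H_1$ is a connected plane graph with fewer edges than $H$, and the Goeritz form of $H_1^-$ is isometric to $q$.
\end{lem}

\begin{proof}
Suppose we are in Situation A at $v$. Let $S$ be the network from $v$ to $b$ consisting of the component of $v$ in $H^\circ\setminus b$, together with all edges of $H^\circ$ from that component to $b$. It contains an edge from $v$ to $b$, so up to 2-isomorphism we may write $S=1+S^\circ$.

The edges $e$ and $f_v$ and the network $S$ form a star with centre $v$. Since $e$ and $f_v$ have opposite signs, the arc of the diagram joining these two crossings passes over, or under, two strands leaving the tangle $S$. Slide this arc across $S$, as in a Reidemeister~III move. This replaces the star by a triangle, whose sides are a negative edge $ub$, a positive edge $zb$, and the tangle $-1/S$ between $u$ and $z$. By \eqref{eq:tangle}, up to mutation, this last tangle and $f_u$ together may be replaced by $S^\circ$ in series with a positive edge.

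The new graph has one negative edge, and it has one positive edge fewer than $H$. Put $s=u-z$, $t=z-v$ and $y=b-v$. The identity
\[
-(s+t)^2+t^2+s^2+y^2=-(s+t-y)^2+(t-y)^2+(s-y)^2
\]
shows that its Goeritz form is isometric to $q$. Its positive edges form a connected graph because $q$ is positive-definite.
\end{proof}

\begin{lem}\label{lem:moveB}
In Situation B, the conclusion of Theorem~\ref{thm:almost} holds.
\end{lem}

\begin{proof}
Choose a 4-cycle $uz_1vz_2$ in $H$. The remaining edges form subgraphs $H_u\ni u$ and $H_v\ni v$ which share only $z_1$ and $z_2$. Up to 2-isomorphism we may draw $e$ outside the 4-cycle and draw $H_u$ and $H_v$ inside it, on opposite sides of an arc from $z_1$ to $z_2$. The diagram then consists of two three-string tangles, corresponding to $H_u$ and $H_v$, joined by a spherical braid on six strands.

Number the strands cyclically so that, next to the first tangle, the gaps $(2,3)$, $(4,5)$ and $(6,1)$ are the regions $z_2$, $u$ and $z_1$. Choose the standard generators $a_i$ of the braid group so that positive edges $z_1z_2$, $z_2u$ and $uz_1$ correspond to $a_1$, $a_3$ and $a_5$. A positive edge from $u$ to $v$ then corresponds to $a_4^{-1}$. Our braid is therefore
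\[
a_3a_5\,a_4\,a_3a_5=a_4^{-1}\Delta,
\]
where $\Delta$ is the half twist on strands $3,\dots,6$. On the sphere we have $\Delta=a_1\varrho$, where $\varrho$ is the rotation by $\pi$ about the axis through the gaps $(1,2)$ and $(4,5)$. We absorb $\varrho$ by turning the second tangle over. This gives $L(G'')$, where $G''$ consists of $H_u$, of $H_v$ with its attachments to $z_1$ and $z_2$ exchanged, and of positive edges $uv$ and $z_1z_2$.

Now replace $x$ by $z_1+z_2-x$ on the vertices of $H_v$. The identity
\[
\sum_{i=1}^2\bigl((u-z_i)^2+(v-z_i)^2\bigr)-(u-v)^2=(z_1-z_2)^2+(u+v-z_1-z_2)^2
\]
shows that $\Lambda(G'')\cong q$. In particular $G''$ is connected.
\end{proof}

\subsection{Finding a move}
We will detect these situations using the minimal norms of classes modulo two, which are the vonorms of Conway and Sloane \cite{CS}.

A class $x\in\Lambda(H)/2\Lambda(H)$ is a two-colouring of the vertices, up to exchanging the colours. Call an edge \emph{odd} if its ends have different colours. Let $|x|$ be the number of odd edges of $H$. Let $\epsilon(x)$ be $1$ if $e$ is odd and $0$ otherwise. Every $y$ in the class $x$ has $q(y)\equiv|x|-\epsilon(x)\bmod4$, and the indicator function of a colour attains the value $|x|-\epsilon(x)$. So we may define an integer $\rho(x)\ge0$ by
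\[
\min_{y\in x}q(y)=|x|-\epsilon(x)-4\rho(x).
\]

\begin{lem}\label{lem:gain}
The function $\rho$ has the following properties.
\begin{enumerate}[(1)]
\item Given a partition of the vertices into five non-empty parts, the sum of $\rho$ over the sixteen classes which are constant on each part is even.
\item Suppose that three edge-disjoint paths from $u$ to $v$ in $H$ contain a total of $t$ odd edges. If $t\le5$, then $\rho(x)=0$. If $t\le7$, then $\rho(x)\le1$.
\item If $u$ and $v$ have the same colour and are separated in $H$ by the vertices of the other colour, then $\rho(x)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a graph lattice, the minimal norm of a class is its number of odd edges. Since $q$ is a graph lattice, each of $\min_{y\in x}q(y)$, $|x|$ and $\epsilon(x)$ counts the members of some fixed family of linear functionals which are odd on $x$. The sixteen classes form a subspace, and a linear functional is odd on either none or eight of them. Hence $8$ divides $4\sum\rho(x)$.

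(2) Let $y\in x$ and $\ell=|e(y)|$. If $\ell=0$, then $q(y)\ge|x|$. Otherwise write
\[
q(y)=|x|+\sum_{f\in H}|f(y)|\bigl(|f(y)|-1\bigr)+\sum_{f\in H}2\Bigl\lfloor\frac{|f(y)|}{2}\Bigr\rfloor-\ell^2.
\]
The first sum is at least $(\ell-1)(\ell-2)$ by Lemma~\ref{lem:ineq}. The three paths contribute at least $3\ell-t$ to the second. So $q(y)\ge|x|+2-t$, and we conclude that $4\rho(x)\le\max\{t-2,0\}$.

(3) Let $y$ be $1$ on the vertices of the other colour, $2$ on the component of $u$ in their complement, and $0$ elsewhere. Then $q(y)=|x|-4$.
\end{proof}

\begin{lem}\label{lem:exists}
If $u$ and $v$ are not adjacent in $H$, then, after a Whitney twist if necessary, we are in Situation A or Situation B.
\end{lem}

\begin{proof}
There are three cases. In each, a failure of the conclusion leads to a partition which contradicts Lemma~\ref{lem:gain}(1).

\smallskip
\emph{Case 1: $u$ and $v$ have two common neighbours $z_1,z_2$.} If we are not in Situation B, then some path $\Pi$ from $u$ to $v$ avoids both. Take the parts $\{u\}$, $\{v\}$, $\{z_1\}$, $\{z_2\}$ and the set $R$ of remaining vertices. Use $\Pi$ and paths of length two through $z_1$ and $z_2$.

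If $u$ and $v$ have different colours, then $t=3$. If they have the same colour, then $t\le4$ unless $z_1$, $z_2$ and $R$ all have the other colour. For this one class $t=6$ and $\rho=1$. So $\sum\rho=1$, a contradiction.

\smallskip
\emph{Case 2: $z$ is the only common neighbour, and it is joined to each of $u$ and $v$ by at least two edges.} If $z$ separates $u$ from $v$, then we are in Situation A with $b=z$. Otherwise let $\Pi$ be a shortest path from $u$ to $v$ which avoids $z$. Take the parts $\{u\}$, $\{v\}$, $\{z\}$, the set $R_1$ of neighbours of $u$ other than $z$, and the set $R_2$ of remaining vertices. The first interior vertex of $\Pi$ is in $R_1$. There is at least one more, and all the others are in $R_2$. Use $\Pi$ and two edge-disjoint paths of length two through $z$.

If $u$ and $v$ have different colours, then $t\le5$. If they have the same colour, then $t\le4$ unless $z$ and at least one of $R_1,R_2$ have the other colour. For these three classes $t=6$. Each of $R_1\cup\{z\}$ and $R_2\cup\{z\}$ separates $u$ from $v$, so they have $\rho=1$. Thus $\sum\rho=3$, a contradiction.

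\smallskip
\emph{Case 3: $z$ is the only common neighbour, and it is joined to one of $u$ and $v$ by a single edge.} Since $q$ is positive-definite, every edge cut of $H$ separating $u$ from $v$ has at least two edges. Exactly one of these is $f_u$ or $f_v$.

Suppose first that some such cut meets $H^\circ$ in a single edge $h$. By symmetry we may assume that $z$ is on the same side as $u$. The side containing $v$, together with $h$, is then attached to the rest of $H^-$ only at $v$ and at the far end of $h$. After a Whitney twist at these two vertices, $h$ is the only edge of $H^\circ$ at $v$. We are then in Situation A at $v$.

So assume that every cut separating $u$ from $v$ has at least two edges in $H^\circ$. Say that $f_v$ is the only edge from $z$ to $v$, and let $B$ be the set of neighbours of $v$ in $H^\circ$. No vertex of $B$ is adjacent to $u$.

\smallskip\noindent
\textbf{Claim.} \emph{Some $b\in B$ lies on every path from $u$ to $v$ in $H^\circ$.}

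\smallskip
Suppose not. Apply the max-flow min-cut theorem to flows in $H^\circ$ which start at $u$ and stop on first reaching $B$, giving unit capacity to the edges and to the vertices of $B$. We obtain two edge-disjoint paths from $u$ which first meet $B$ in distinct vertices $b_1$ and $b_2$. Extend each by one edge to $v$, and use these two paths together with $f_uf_v$. Take the parts $\{u\}$, $\{v\}$, $\{b_1\}$, $B\setminus\{b_1\}$ and the set $R$ of remaining vertices. Note that $R$ contains every neighbour of $u$.

If $u$ and $v$ have the same colour, then $t\le4$ unless $R$ has the other colour. For these four classes $t=6$ and $\rho=1$. If $u$ and $v$ have different colours, then $t\le5$ except for the one class in which $u,R,B,v$ alternate in colour. For this class $t=7$. It contains the function $y$ taking the values $3,2,1,0$ on $u,R,B,v$. The only edge of $H$ with $|f(y)|>1$ is $f_v$, so $q(y)=|x|+4-9$ and $\rho=1$. Thus $\sum\rho=5$. This contradiction proves the claim.

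\smallskip
If $b$ also lies on every path from $v$ to $z$ in $H^\circ$, then we are in Situation A at $v$. Otherwise $z$ is joined to $v$ in $H^\circ\setminus b$. In that case every path from $u$ to $z$ in $H^\circ$ passes through $b$, and in particular $f_u$ is the only edge from $z$ to $u$. So the claim applies with $u$ and $v$ exchanged, and it gives a neighbour $b'$ of $u$ which lies on every path from $u$ to $v$ in $H^\circ$. A path in $H^\circ$ from $u$ to $z$ avoiding $b'$ could be followed as far as $b$ and then continued directly to $v$, which is impossible. Hence we are in Situation A at $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
We use induction on the number of edges of $H$. If $H$ has an edge from $u$ to $v$, then up to mutation it cancels with $e$ by a Reidemeister~II move. We take $G''$ to be the remaining graph, which is connected as $q$ is positive-definite. Otherwise Lemma~\ref{lem:exists} applies. In Situation B we are done by Lemma~\ref{lem:moveB}. In Situation A, Lemma~\ref{lem:moveA} gives a smaller graph. It satisfies the same hypotheses, because mutation preserves the double branched cover.
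\end{proof}

\section{Surgeries of distance two}\label{sec:surgery}

Throughout this section $K=L(G)$ and $K'=L(G')$ are alternating knots, with $G$ and $G'$ reduced. We assume that they are not mutants and that they satisfy condition (ii) of Theorem~\ref{thm:special}.

\subsection{The changemaker condition}
Write $\Sigma(K)=M(\beta)$ and $\Sigma(K')=M(\alpha)$, where $\alpha$ and $\beta$ have distance two and $\phi(\alpha),\phi(\beta)>0$. The class $\gamma=(\alpha+\beta)/2$ is integral and has distance one from each. Since $\beta\cdot\gamma=\gamma\cdot\alpha$, the two 2-handle cobordisms
\[
M(\beta)\longrightarrow M(\gamma)\longrightarrow M(\alpha)
\]
are definite of the same sign. After reflecting both knots if necessary, their union $W$ is positive-definite. Then $(\beta,\gamma)$ is admissible for $G$. For each $n\ge0$ the class
\[
n\alpha+\gamma=(2n+1)\gamma-n\beta
\]
lies strictly between the L-space slopes $\alpha$ and $\beta$. So Proposition~\ref{prop:convex} gives
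\begin{equation}\label{eq:C}
(C_{2n+1,n})\text{ holds for all }n\ge0.
\end{equation}
In particular every $D_c(j)$ is non-negative.

Let $\Lambda=\Lambda(G)$, and let $P$ be the intersection lattice of $X_G\cup W$. The second handle of $W$ is attached along a meridian of the first. Hence $P$ is generated by $\Lhat$ and a class $r$ with $r\cdot x=k(x)$ for all $x\in\Lhat$. Taking determinants gives $\phi(\alpha)=\norm{r}\phi(\gamma)-\phi(\beta)$, so $\norm{r}=2$.

Extend $k$ to a surjection $\psi\colon P\to\Z$ by setting $\psi(r)=0$. For $x\in P$ we then have
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(x)\equiv r\cdot x\bmod2,\\
\Lhat=\{x\mid\psi(x)=r\cdot x\},\qquad\Lambda=\{x\mid\psi(x)=r\cdot x=0\}.
\end{gathered}
\end{equation}

The next lemma is the changemaker condition. When $P$ is diagonal, it says that the subset sums of the coefficients of $\psi$ form an interval.

\begin{lem}\label{lem:interval}
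For every $c\in\Char(P)$, the values of $\psi$ on the set of minimizers of $E_c$ form an interval of integers.
\end{lem}

\begin{proof}
Write $c(r)=2l$. For $x\in\Lhat$ and $i\in\Z$ we have
\[
E_c(x+ir)=E_c(x)+i^2+i\bigl(k(x)+l\bigr).
\]
Minimizing over $i$, and writing $c$ also for its restriction to $\Lhat$, we obtain
\[
F(j):=\min_{\psi(x)=j}E_c(x)=g_c(j)-\bigl\lfloor (j+l)^2/4\bigr\rfloor .
\]
The second difference of $\lfloor m^2/4\rfloor$ is $1$ for odd $m$ and $0$ for even $m$. So any $p$ consecutive second differences of it sum to at most $\lceil p/2\rceil$. By \eqref{eq:C}, any $p$ consecutive terms of $D_c$ sum to at least $\lceil p/2\rceil-1$. Therefore
\[
F(j'+1)-F(j')\ge F(j+1)-F(j)-1\quad\text{whenever }j'>j.
\]
As $F$ takes integer values, it cannot strictly increase and later strictly decrease. Hence it attains its minimum on an interval.
\end{proof}

\subsection{Standard embeddings}
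Let $\Lambda'=\Lambda(G'^*)$. The manifold $X_G\cup W\cup X_{G'^*}$ is closed, smooth, simply connected and positive-definite. By Donaldson's theorem \cite{Donaldson}, its intersection lattice is $\Z^N$, where $N=\rk\Lambda+\rk\Lambda'+2$. Since $X_{G'^*}$ is simply connected, $P$ is a primitive sublattice. So $P$ is the orthogonal complement of $\Lambda'$ in $\Z^N$.

We now show that $\Lambda$ or $\Lambda'$ is embedded in the standard way. Related arguments appear in \cite{GreeneMut} and \cite{MP}.

\begin{lem}\label{lem:standard}
If one of the hypotheses (a), (b), (c) of Theorem~\ref{thm:technical} holds, then at least one of the embeddings $\Lambda\subseteq\Z^N$ and $\Lambda'\subseteq\Z^N$ is standard.
\end{lem}

\begin{proof}
The lattices $\Lambda$ and $\Lambda'$ have odd determinant. So their common orthogonal complement $U$ has odd determinant, and $\Lambda\oplus\Lambda'\oplus U$ has odd index in $\Z^N$. The lattice $U$ has rank two and contains $r$. A characteristic element of $U$ pairs evenly with $r$, so it is congruent modulo $2U$ to $\delta r$ for some $\delta\in\{0,1\}$.

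Let $\omega\in\Lambda$ and $\omega'\in\Lambda'$ be any characteristic elements of minimal norm. Then $c=\omega+\omega'+\delta r$ is characteristic in $\Z^N$, and \eqref{eq:signature} gives
\[
\norm{c}-N=\sigma(K')-\sigma(K)+2\delta-2.
\]
The left-hand side is divisible by $8$, and the right-hand side lies between $-4$ and $2$. So both vanish, and
\begin{equation}\label{eq:cube}
c\in\{\pm1\}^N\quad\text{and}\quad\sigma(K')-\sigma(K)\in\{0,2\}.
\end{equation}

Suppose that $G$ is bipartite, with its vertices coloured black and white. The indicator function $\omega$ of the black vertices has value $\pm1$ on every edge, so it is a characteristic element of minimal norm. The same is true of $\omega-2\cdot\one_v$ for black $v$, and of $\omega+2\cdot\one_v$ for white $v$. Choose coordinates so that $c=(1,\dots,1)$, and apply \eqref{eq:cube} to each of these elements. This shows that $\one_v$ has coordinates in $\{0,1\}$ if $v$ is black, and in $\{0,-1\}$ if $v$ is white.

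Distinct vertices of the same colour give orthogonal vectors, which therefore have disjoint supports. Moreover $\sum_v\one_v=0$. So each coordinate which does not vanish on $\Lambda$ has the form $x(v)-x(v')$, with $v$ black and $v'$ white. The number of such coordinates for a given pair is $-\one_v\cdot\one_{v'}$, which is the number of edges between $v$ and $v'$. Thus $\Lambda$ is standard. In the same way, $\Lambda'$ is standard if $G'^*$ is bipartite.

If $G$ is bipartite, then \eqref{eq:signature} gives $\sigma(K)=-\rk\Lambda(G^*)$. Likewise, if $G^*$ is bipartite, then $\sigma(K)=\rk\Lambda(G)$. It follows that $G$ is bipartite if $K$ is special with $\sigma(K)\le0$. Similarly, $G'^*$ is bipartite if $K'$ is special with $\sigma(K')\ge0$. By \eqref{eq:cube}, one of these alternatives occurs under each of the hypotheses (a) and (b).

It remains to consider (c). A reduced Tait graph of an alternating torus knot is either bipartite or an odd cycle. The lattice of an $n$-cycle is the root lattice $A_{n-1}$, and for $n\ne4$ all of its embeddings in $\Z^N$ are standard. The lattice of either Tait graph of the figure-eight knot is spanned by vectors of norms $2$ and $3$ with product $-1$. Up to an automorphism of $\Z^N$ these must be $(1,-1,0,0,\dots)$ and $(0,1,1,1,\dots)$, and this embedding is standard.
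\end{proof}

Reading the closed manifold from the other end gives the same construction for the pair of mirror images $(\overline{K'},\overline{K})$, with $\Lambda$ and $\Lambda'$ exchanged. So for the rest of this section we assume that $\Lambda'$ is standard. Then
\[
P\cong\Lambda(G')\oplus\Z^j=\Lambda(\Gamma),
\]
where $\Gamma$ is $G'$ with $j$ pendant edges added.

As $\norm{r}=2$, there are exactly two edges $e_0,e_1$ of $\Gamma$ which do not vanish on $r$. We orient them so that $r\cdot x=e_0(x)-e_1(x)$. Either both are cut-edges, or neither is and together they form a minimal cut. We treat these possibilities in turn.

\subsection{Two cut-edges}

\begin{prop}\label{prop:cutedges}
If $e_0$ and $e_1$ are cut-edges of $\Gamma$, then changing some crossing in the diagram given by $G$ produces a mutant of $K'$.
\end{prop}

\begin{proof}
We have $P=P_0\oplus\Z^2$, where $P_0\cong\Lambda(G')\oplus\Z^{j-2}$. Write vectors as $(x,x_0,x_1)$, so that $r=(0,1,-1)$. Since $\psi(r)=0$, it follows from \eqref{eq:psi} that
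\[
\psi(x,x_0,x_1)=2w(x)+a(x_0+x_1)
\]
for some $w\in P_0^*$ and some odd integer $a$. Replacing $(x_0,x_1)$ by $(-x_1,-x_0)$ if necessary, we may assume that $a>0$.

Extend the orientations of $e_0$ and $e_1$ to an orientation $O$ of $\Gamma$. Then $Z(O)$ has the form $Z_0\times\{0,1\}^2$. The largest value of $\psi$ on $Z(O)$ is even, and the largest odd value is smaller by $a$. So Lemma~\ref{lem:interval} gives $a=1$. By \eqref{eq:psi}, the unit vector $y=(0,1,0)$ lies in $\Lhat$ and has $k(y)=1$, and
\[
\Lambda=\{(x,-w(x),-w(x))\mid x\in P_0\}.
\]
We may therefore regard $w$ as a functional on $\Lambda$. It satisfies $w(x)=-x\cdot y$, and
\begin{equation}\label{eq:form}
\text{the form }\norm{x}-2w(x)^2\text{ on }\Lambda\text{ is isometric to }P_0.
\end{equation}
In particular $w\neq0$, since otherwise $K$ and $K'$ would be mutants by Theorem~\ref{thm:greene}.

\smallskip\noindent
\textbf{Claim.} \emph{The functional $w$ is an oriented edge of $G$.}

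\smallskip
Let $x\in\Lambda$ satisfy $|f(x)|\le1$ for every edge $f$ of $G$. Choose an orientation $O'$ of $G$ with $x\in Z(O')$, and extend the covector of \eqref{eq:energy} to some $c\in\Char(\Lhat)$. Then $g_c(0)=0$, and
\[
g_c(1)\le E_c(x+y)=E_c(y)-w(x),\qquad g_c(-1)\le E_c(-y)=1-E_c(y).
\]
So $0\le D_c(0)\le1-w(x)$, and hence $w(x)\le1$.

Now write $w(x)=\sum_p w_p\,x(p)$, where $p$ runs over the vertices and $\sum_pw_p=0$. Taking $x$ to be the indicator function of $\{p\mid w_p>0\}$ shows that $w(x)=x(u)-x(v)$ for two vertices $u$ and $v$. Taking $x$ to be the distance from $v$ shows that $u$ and $v$ are adjacent. This proves the claim.

\smallskip
Call this edge $e$ and put $H=G\setminus e$, so that $G=H^+$. By \eqref{eq:form}, the Goeritz form $q$ of $H^-$ is isometric to the graph lattice $P_0$. In particular $H$ is connected.

We next show that $\Sigma(L(H^-))$ is an L-space. Put $\beta_e=\gamma_e+\mu_e$ and $\alpha_e=\gamma_e-\mu_e$, and note that $\phi(\alpha_e)=\det q>0$. The pair $(\beta,\gamma)$ for $M$ and the pair $(\beta_e,\gamma_e)$ for $M_e$ are both admissible for $G$. For each of them the core represents $\pm e\in\Lambda^*/\Lambda$. The ratio $\phi(\gamma)/\phi(\beta)$ is the norm of the component of $y$ orthogonal to $\Lambda$, which is $1-\norm{e}$. This is also equal to $\det\Lambda(H)/\det\Lambda(G)=\phi(\gamma_e)/\phi(\beta_e)$. By Proposition~\ref{prop:convex}(1), the conditions \eqref{eq:C} therefore hold for $(\beta_e,\gamma_e)$.

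The class $\beta_e$ is not bad, as it lies strictly between the L-space slopes $\gamma_e$ and $\mu_e$. By Proposition~\ref{prop:convex}(3), none of the classes $n\alpha_e+\gamma_e$ with $n\ge0$ is bad. Every class with $\phi>0$ whose slope lies strictly between $\alpha_e$ and $\beta_e$ is a sum of such classes and copies of $\beta_e$. So no such class is bad, and Theorem~\ref{thm:RR} shows that $\alpha_e$ is an L-space slope.

By Theorem~\ref{thm:almost}, the knot $L(H^-)$ is a mutant of some $L(G'')$ with $\Lambda(G'')\cong\Lambda(G')\oplus\Z^{j-2}$. By Theorem~\ref{thm:greene}, it is a mutant of $K'$.
\end{proof}

\subsection{A cut with two edges}

\begin{prop}\label{prop:twocut}
If $\{e_0,e_1\}$ is a minimal cut of $\Gamma$, then either $K$ and $K'$ form a series-parallel pair, or changing the crossing $e_0$ in the diagram given by $G'$ produces a mutant of $K$.
\end{prop}

\begin{proof}
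Let $C$ be obtained from $\Gamma$ by contracting $e_0$ and deleting $e_1$. It is a one-point union of the two sides of the cut. Forgetting the values on $e_0$ and $e_1$ gives a surjection $P\to\Lambda(C)$ with kernel $\Z r$. So we may regard $\psi$ as a functional on $\Lambda(C)$.

Let $u$ and $v$ be the ends of $e_1$ in $C$. A path from $u$ to $v$ in $C$, together with $e_0$ and $e_1$, forms a cycle of $\Gamma$ along which $e_0$ and $e_1$ are coherently oriented. We label $u$ and $v$ so that
\begin{equation}\label{eq:cycle}
e_0(x)+e_1(x)+\theta(x)=0,\qquad\text{where }\theta(x)=x(v)-x(u)\text{ in }C.
\end{equation}
By \eqref{eq:psi} we have $\psi\equiv\theta\bmod2$. As $\psi$ is surjective, $u\ne v$.

Suppose that a vertex $p$ of $C$ is missed by some path from $u$ to $v$. Choose an orientation $O$ of $\Gamma$ in which the corresponding cycle is directed and every edge at $p$ points towards $p$. Each $x\in Z(O)$ vanishes on the edges of the directed cycle, so $\theta(x)=0$ and $\psi(x)$ is even. Since $0\in Z(O)$, Lemma~\ref{lem:interval} shows that $\psi$ vanishes on $Z(O)$. In particular $\psi(\one_p)=0$.

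Let $u=p_0,p_1,\dots,p_m=v$ be the vertices which lie on every path from $u$ to $v$ in $C$, listed in order. They divide $C$ into networks $C_1,\dots,C_m$ in series. Put $\theta_i(x)=x(p_i)-x(p_{i-1})$. We have shown that
\[
\psi=\sum_{i=1}^m b_i\theta_i
\]
for some integers $b_i$. As $\psi\equiv\theta=\sum_i\theta_i\bmod2$, each $b_i$ is odd.

Now choose another orientation $O$ of $\Gamma$. Direct the edges of $C$ so that the distance from $u$ does not decrease along any edge, keep the orientation of $e_1$, and reverse that of $e_0$. Shortest paths from $u$ are directed, so each $x\in Z(O)$ has $\theta_i(x)\ge0$ for all $i$. In the original orientations it has $e_0(x)\ge-1$ and $e_1(x)\ge0$, so \eqref{eq:cycle} gives $\sum_i\theta_i(x)\le1$. Hence $\psi(x)\in\{0,b_1,\dots,b_m\}$.

Each $b_i$ occurs. Indeed, take the indicator function of the vertices of $C$ which are further from $u$ than $p_{i-1}$ is, and lift it to $P$ with $e_0(x)=-1$ and $e_1(x)=0$. By Lemma~\ref{lem:interval}, the set $\{0,b_1,\dots,b_m\}$ is an interval. Its non-zero members are odd, so every $b_i$ is $\pm1$.

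Suppose that both signs occur. Let $S_\pm$ be the union in series of the $C_i$ with $b_i=\pm1$, and let $\theta_\pm$ be the sum of the corresponding $\theta_i$. Then $\Gamma$ is 2-isomorphic to the graph $G_{\rm ser}$ built from $S_+$ and $S_-$. By \eqref{eq:psi} and \eqref{eq:cycle}, the sublattice $\Lambda\subseteq P$ is defined by
\[
\theta_+=\theta_-=-e_0=-e_1 .
\]
So $\Lambda\cong\Lambda(G_{\rm par})$. By Theorem~\ref{thm:greene}, the knots $K$ and $K'$ form a series-parallel pair.

If all the $b_i$ are equal, then $\Lambda$ is defined by $e_0=e_1=0$. So $K$ is a mutant of $L(\Gamma/\{e_0,e_1\})$. Up to mutation, this knot is obtained from $K'=L(\Gamma)$ by changing the crossing $e_0$ and then cancelling it with $e_1$.
\end{proof}

\section{The main results}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:technical} and~\ref{thm:special}]
A crossing change alters the double branched cover by a surgery of distance two \cite{Montesinos}, and it alters the signature by at most two \cite{Murasugi}. Mutation preserves both invariants. This gives (i)$\Rightarrow$(ii). The implication (iii)$\Rightarrow$(i) follows from Lemma~\ref{lem:serpar}.

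Suppose that (ii) holds. Condition (iii) is unaffected by exchanging the knots. It is also unaffected by reflecting both of them, since the duals of $G_{\rm ser}$ and $G_{\rm par}$ are, up to 2-isomorphism, the parallel and series graphs built from the dual networks. So by Lemma~\ref{lem:standard} we may assume that $\Lambda'$ is standard.

By Propositions~\ref{prop:cutedges} and~\ref{prop:twocut}, either the knots form a series-parallel pair, or a reduced alternating diagram of one of them has a crossing whose change gives a mutant of the other. The latter property depends only on the 2-isomorphism class of the Tait graph, and it survives the addition of nugatory crossings. By Theorem~\ref{thm:greene} it therefore holds for every alternating diagram of that knot. This proves (ii)$\Rightarrow$(iii). Theorem~\ref{thm:special} is the case (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
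Changing the last crossing of $P(a,n-a,-1,-1)$ gives $P(a,n-a)=T_{2,n}$, so (ii)$\Rightarrow$(i).

Conversely, suppose that $d_G(K,T_{2,n})=1$. Two-bridge knots have no other mutants, so $K$ is not a mutant of $T_{2,n}$ and Theorem~\ref{thm:technical} applies. If every alternating diagram of $K$ has a crossing whose change gives a mutant of $T_{2,n}$, then we are done. If the minimal diagram of $T_{2,n}$ has a crossing whose change gives a mutant of $K$, then $K=T_{2,n-2}=P(1,n-1,-1,-1)$.

The remaining possibility is that the knots form a series-parallel pair. After reflecting both if necessary, we may assume that the torus knot is $L(G_{\rm ser})$. Removing nugatory crossings from $S_1$ and $S_2$ changes neither knot, so we may also assume that $G_{\rm ser}$ is reduced. It contains a cycle of length at least four, so by Theorem~\ref{thm:greene} it is the $n$-cycle. Thus $S_1$ and $S_2$ are paths, of lengths $a-1$ and $n-a-1$, say. The proof of Lemma~\ref{lem:serpar} now shows that $K$ is a mutant of $P(a,n-a,-1,-1)$. This is a two-bridge knot, so it is equal to $K$.
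\end{proof}

\end{document}
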